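\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Htop}{H^{\mathrm{top}}}
\newcommand{\HFT}{\widehat{HFT}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\Uq}{\mathcal{U}_q(\mathfrak{gl}(1|1))}

\title{On Pl\"ucker relations in bordered and tangle Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

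\begin{document}

\begin{abstract}
The $\Uq$ invariant of a tangle is a decomposable vector in an exterior algebra, so its coefficients satisfy the Pl\"ucker relations. We study what becomes of these quadratic relations when the coefficients are replaced by Floer homology groups. For tangles without closed components, and more generally for irreducible bordered sutured manifolds with $H_2=0$, we prove that the idempotents carrying nonzero homology are the bases of a matroid. The top Alexander or $\Spinc$ gradings satisfy the tropical Pl\"ucker relations. When only two terms of a relation reach the top degree, the corresponding tensor products of Floer groups are isomorphic; this is a case of a Wick formula for the top groups. Finally, we use $4$--braids to show that the full relation does not lift to an exact triangle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

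\subsection{Tangle invariants and free fermions}

In \cite{Man}, Manion computes the decategorification of Ozsv\'ath and Szab\'o's bordered theory for knot Floer homology \cite{OS18}. The Grothendieck groups are exterior algebras, and in suitable bases the tangle maps are those of $\Uq$ and of Viro's functor \cite{Viro}. Their matrix entries are sums over partial Kauffman states.

These entries are far from independent. Let $\Gamma$ be a tangle with $2n$ ends, and let $E$ be the set of the $2n$ regions of a diagram of $\Gamma$ along its boundary circle. Following Zibrowius \cite{Zib}, call a subset $I\subset E$ of size $k=n-1$ a \emph{site}. Sites play the role of pairs of idempotents, and each has a Kauffman state sum $\nabla(I)$. The polynomials $\nabla(I)$ are the maximal minors of a single matrix. Hence, for a set $K$ of size $k-2$ and distinct $a,b,c,d\notin K$,
\begin{equation}\label{PluckerEq}
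\nabla(Kab)\nabla(Kcd)\pm\nabla(Kac)\nabla(Kbd)\pm\nabla(Kad)\nabla(Kbc)=0,
\end{equation}
where $Kab$ means $K\cup\{a,b\}$. More generally, the entries satisfy Wick's theorem: once one nonzero entry is fixed, all the others are determinants built from its nearest neighbors. This is the free-fermion property of the Alexander polynomial \cite{KS}, and it is the reason that the Burau representation governs every weight space.

\subsection{Categorification}

The polynomial $\nabla(I)$ is the graded Euler characteristic of Zibrowius' tangle Floer homology $\HFT(\Gamma,I)$, a sutured Floer homology group of the tangle exterior. It is natural to ask whether these groups remember \eqref{PluckerEq}.

The question makes sense throughout bordered Floer homology \cite{LOT,Zar09}. For a bordered sutured manifold $M$, let $E$ be the set of parametrizing arcs. The idempotents $I$ that can occur have a fixed size $k$, and we again call them sites. Let $H(I)$ be the homology of the Type A invariant in the idempotent $I$, over $\F=\F_2$. The Euler characteristics of the groups $H(I)$ are again maximal minors; compare \cite{FJR,HLW,MR}.

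The familiar relations among these groups, such as exact triangles, are linear: they survive taking direct sums of modules. The relation \eqref{PluckerEq} is quadratic. It also says nothing directly about Floer homology, since Euler characteristics can cancel in any given degree.

\subsection{Main results; relationship with other work; outline of paper}

Let $M$ be the exterior of a tangle without closed components, or any connected irreducible bordered sutured manifold with $H_2(M;\Z)=0$. Assume that some $H(I)$ is nonzero. This is automatic for tangles and for bordered manifolds in the sense of \cite{LOT}.

\begin{theorem}[cf.\ Theorem \ref{MatroidThm}]\label{IntroMatroid}
The sites $I$ with $H(I)\neq0$ are the bases of a matroid on $E$.
\end{theorem}

By a \emph{degree} we mean a rational affine function of the $\Spinc$ grading; see Definition \ref{DegreeDef}. For a tangle, any linear combination of the Alexander gradings is a degree, and so is the zero function. Fix a degree. Let $m(I)$ be its largest value on $H(I)$, with $m(I)=-\infty$ if $H(I)=0$, and let $\Htop(I)$ be the summand of $H(I)$ in degree $m(I)$. We abbreviate $(I\setminus\{e\})\cup\{f\}$ to $I-e+f$.

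\begin{theorem}[cf.\ Section \ref{ExchangeSect}]\label{IntroExchange}
The function $m$ is a valuated matroid. That is, for sites $I,J$ and $e\in I\setminus J$, there is $f\in J\setminus I$ with
\[
m(I)+m(J)\le m(I-e+f)+m(J-f+e).
\]
\end{theorem}

The next result categorifies the leading term of Wick's theorem.

\begin{theorem}[cf.\ Section \ref{WickSect}]\label{IntroWick}
Let $I\ne J$ be sites with $H(I)\neq0$. Write $I\setminus J=\{e_1,\dots,e_d\}$ and $J\setminus I=\{f_1,\dots,f_d\}$, and put $w_{ij}=m(I-e_i+f_j)-m(I)$. Then
\begin{equation}\label{WickIneq}
m(J)-m(I)\le\max_{\pi\in S_d}\ \sum_i w_{i\pi(i)}.
\end{equation}
Suppose that the maximum is finite and is attained by only one permutation $\pi$. Then equality holds, and there is an isomorphism of vector spaces
\[
\Htop(J)\otimes\Htop(I)^{\otimes(d-1)}\;\cong\;\bigotimes_{i=1}^d\Htop(I-e_i+f_{\pi(i)}).
\]
\end{theorem}

The case $d=2$ of these theorems is the counterpart of \eqref{PluckerEq}.

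\begin{corollary}\label{IntroThreeTerm}
The maximum of
\[
m(Kab)+m(Kcd),\qquad m(Kac)+m(Kbd),\qquad m(Kad)+m(Kbc)
\]
is attained at least twice. If the third number is smaller than the maximum, then
\[
\Htop(Kab)\otimes\Htop(Kcd)\cong\Htop(Kac)\otimes\Htop(Kbd).
\]
In particular, if one of the three spaces
\begin{equation}\label{ThreeSpaces}
H(Kab)\otimes H(Kcd),\qquad H(Kac)\otimes H(Kbd),\qquad H(Kad)\otimes H(Kbc)
\end{equation}
is zero, then the other two are isomorphic.
\end{corollary}

For example, a bordered manifold with genus two boundary has six sites, in three complementary pairs. Under our hypotheses its homology cannot be supported on exactly one such pair. If one of the six groups vanishes, then any four of the groups in the other two pairs satisfy a multiplicative identity. Theorem \ref{IntroExchange} also shows that the top Alexander grading of a tangle is a concave function of the weight (Corollary \ref{ConcaveCor}).

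One might hope that Corollary \ref{IntroThreeTerm} comes from an exact triangle among the spaces \eqref{ThreeSpaces}. It does not.

\begin{theorem}[cf.\ Section \ref{FailureSect}]\label{IntroFailure}
For the $4$--braid $\sigma_1^q(\sigma_1\sigma_2)^3$ with $q\ge1$, there is a choice of $K,a,b,c,d$ for which the spaces \eqref{ThreeSpaces} have dimensions $2$, $2q$ and $2$.
\end{theorem}

Thus, when all three terms reach the top degree, their dimensions need not satisfy the triangle inequality, even up to a constant factor.

\begin{remark}
The groups $\HFT(\Gamma,I)$ can be computed from the Kauffman-state Heegaard diagram that underlies \cite{OS18}. Our theorems concern these groups. We do not prove a chain-level comparison with the algebraically defined bimodules of \cite{OS18}; see \cite{OS19} for the holomorphic interpretation of that theory. We also do not treat the case $H_2(M)\ne0$, which includes tangles with closed components.
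\end{remark}

\subsubsection{Relationship with other work}

The only Floer-theoretic inputs to the general theorems are Juh\'asz's nonvanishing theorem, adjunction inequality and decomposition formulas \cite{Juh06,Juh08,Juh10}. The formula for horizontal surfaces goes back to Ni \cite{Ni}. For one sutured manifold with $H_2=0$, Juh\'asz uses Gabai's work \cite{Gab} to realize each face of the Floer polytope by a surface decomposition. The main step here, Proposition \ref{ExtremalProp}, finds a single surface that does this for all sites at once. Its proof adapts Gabai's idea of adding copies of $R_\pm$ to a surface. Our proof of submodularity is a cut-and-paste argument in the style of Thurston \cite{Thu}, parallel to the submodularity of cuts in a network.

Scharlemann and Thompson \cite{ST} proved a ``maximum attained twice'' theorem for the genera of a Conway skein triple. That theorem reflects a linear relation, whereas ours reflects a quadratic one. A different kind of matroidal structure appears in \cite{JKR}, inside the support of a single sutured Floer group associated to a special alternating link. Herrmann's characterization of tautness by $\ell^2$--homology \cite{Her} suggests another approach to Theorem \ref{IntroMatroid}, through linear algebra over a skew field; we do not use it.

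Valuated matroids are due to Dress and Wenzel \cite{DW}. For an abstract valuated matroid, the numerical assertions of Theorem \ref{IntroWick} are Murota's upper-bound and unique-max lemmas \cite[Section 5.2]{Mur}. What is new in that theorem is that they apply to Floer homology, and that they lift to an isomorphism.

\subsubsection{Outline of paper}

Section \ref{NodalSect} describes all sites at once by allowing sutures to have double points, and recalls Juh\'asz's theorems. Section \ref{MatroidSect} proves Theorem \ref{IntroMatroid} and a tensor product formula. Section \ref{ExtremalSect} reduces statements about top degrees to the results of Section \ref{MatroidSect}. Section \ref{PluckerSect} proves the remaining theorems.

\section{Sutured manifolds with nodes}\label{NodalSect}

\subsection{Definitions}

All $3$--manifolds are compact, oriented and Riemannian. A \emph{surface} $S\subset M$ is oriented, properly embedded and orthogonal to $\partial M$, with positive unit normal $\nu_S$. It is \emph{open} if it has no closed components. We regard sutures as oriented curves.

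Call $M$ \emph{admissible} if it is irreducible, has no closed components, and satisfies $H_2(M;\Z)=0$. Each component of such a manifold has connected boundary.

\begin{definition}
A \emph{nodal manifold} is an admissible manifold $M$ with a decomposition $\partial M=R_+\cup R_-$ and a finite set $E\subset\partial M$ of \emph{nodes}, such that:
\begin{itemize}
\item $\gamma=R_+\cap R_-$ meets every component of $\partial M$, and away from $E$ it is a smooth curve with $R_+$ on one side and $R_-$ on the other;
\item each $e\in E$ is the center of a small disk $D_e$, with coordinates in which $R_+=\{xy\ge0\}$ and $R_-=\{xy\le0\}$.
\end{itemize}
For $J\subset E$, resolve the nodes inside the disks $D_e$: join the two quadrants of $R_+$ if $e\in J$, and those of $R_-$ if $e\notin J$. This gives a sutured manifold $(M,\gamma_J)$ with regions $R_\pm(J)$.
\end{definition}

Put $\chi_0=\chi(R_+(\varnothing))$, and define an integer $k$ by $2k=\chi_0-\chi(R_-(\varnothing))$. Then
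\begin{equation}\label{ChiEq}
\chi(R_+(J))=\chi_0-|J|,\qquad \chi(R_-(J))=\chi_0-2k+|J|.
\end{equation}
A \emph{site} is a subset $I\subset E$ with $|I|=k$. These are the subsets for which $(M,\gamma_I)$ is balanced. We define
\[
H(I):=SFH(M,\gamma_I;\F).
\]

\subsection{Tangles and bordered manifolds}

\begin{example}\label{TangleEx}
Let $\Gamma\subset B^3$ be a tangle with $n\ge1$ arcs and no closed components, with its ends on the equator. Its exterior $M$ is admissible. Let $R_+(\varnothing)$ consist of the $n$ tubes around the strands. The ends cut the equator into $2n$ arcs. Extend the tubes along these arcs so that they touch at one node on each arc. Then $R_+(J)$ is the union of the tubes and the bands along the arcs in $J$, and $k=n-1$. By \cite[Theorem 6.3]{Zib}, $H(I)\cong\HFT(\Gamma,I)$.
\end{example}

\begin{example}\label{BorderedEx}
For a bordered sutured manifold, each idempotent determines an elementary dividing set on the parametrized surface. These dividing sets differ by band moves along the parametrizing arcs, so they are the resolutions of a suture with one node for each arc. By \cite[Section 6]{Zar10}, $H(I)$ is the homology of the Type A invariant in the idempotent $I$. For a bordered manifold of genus $g$ in the sense of \cite{LOT}, we have $|E|=2g$ and $k=g$, and both $R_+(\varnothing)$ and $R_-(E)$ are disks.
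\end{example}

Some conventions replace $I$ by $E\setminus I$. This does not affect any of our theorems.

\subsection{Gradings}

In this subsection $M$ is connected and has at least one site. Let $\partial_0M$ be the complement in $\partial M$ of the interiors of the disks $D_e$. Let $v_0$ be the usual unit vector field along $\partial_0M$. It points out of $M$ on $R_+$ and into $M$ on $R_-$, and near $\gamma$ it rotates through the tangent direction that crosses $\gamma$ from $R_-$ to $R_+$.

Let $\Sc$ be the set of nowhere zero vector fields on $M$ extending $v_0$, up to homotopy rel $\partial_0M$ in the complement of a ball. By obstruction theory, $\Sc$ is an affine space over
\[
H^2(M,\partial_0M)\cong H_1(M,E).
\]
For each site $I$ there is a natural map $\Spinc(M,\gamma_I)\to\Sc$, so all the groups $H(I)$ are graded by the one set $\Sc$.

Let $\partial\colon H_1(M,E)\to\Z^E$ be the boundary map. If $\s\in\Spinc(M,\gamma_I)$ and $\s'\in\Spinc(M,\gamma_J)$, then with a suitable sign convention
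\begin{equation}\label{BoundaryEq}
\partial(\s-\s')=\sum_{e\in I}e-\sum_{e\in J}e.
\end{equation}
Indeed, the coefficient of $e$ is the obstruction to homotoping the two fields on $D_e$ rel boundary, which is half the difference between the Euler numbers of their orthogonal complements there. The Euler number over $\partial M$ is $\chi(R_+)-\chi(R_-)$, and by \eqref{ChiEq} it changes by $2$ when one resolution is switched.

\begin{definition}\label{DegreeDef}
A \emph{degree} is an affine function $A\colon\Sc\to\Q$. For a site $I$, put
\[
m(I)=\max\{A(\s): SFH(M,\gamma_I,\s)\ne0\},\qquad \Htop(I)=\bigoplus_{A(\s)=m(I)}SFH(M,\gamma_I,\s).
\]
If $H(I)=0$, these are $-\infty$ and $0$.
\end{definition}

For $p\in\Q^E$, write $p(I)=\sum_{e\in I}p(e)$. By \eqref{BoundaryEq}, we may add the function $p(\partial(\s-\s_0))$ and a constant to $A$. This gives a new degree for which $m(I)$ is replaced by $m(I)+p(I)$, while every $\Htop(I)$ is unchanged.

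\begin{remark}
The Alexander gradings of a tangle are degrees. In a Heegaard diagram with $\alpha$--arcs, a generator $\mathbf x$ at the site $I$ determines flow lines joining the index two critical points to the index one critical points and to the nodes in $I$. As in \cite[Section 4]{Juh06}, the difference of two such chains represents $\pm(\s(\mathbf x)-\s(\mathbf y))$. Up to sign, this class is also represented by the part of $\partial D$ on the boundary of the Heegaard surface, where $D$ is any domain from $\mathbf x$ to $\mathbf y$. The relative Alexander gradings of \cite{Zib} are linear functions of this part of $\partial D$ that vanish on periodic domains. They therefore factor through $H_1(M,E)$.
\end{remark}

\subsection{Juh\'asz's theorems}

Recall that a sutured manifold is \emph{taut} if it is irreducible and $R_\pm$ are incompressible and Thurston norm minimizing. The following statements are in \cite[Section 9]{Juh06} and \cite[Theorem 1.4 and Section 8]{Juh08}.

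\begin{theorem}[Juh\'asz]\label{JuhBasic}
Let $(M,\gamma)$ be an irreducible balanced sutured manifold.
\begin{enumerate}
\item $SFH(M,\gamma)\neq0$ if and only if $(M,\gamma)$ is taut.
\item $SFH$ takes disjoint unions to tensor products, and is unchanged by attaching a product $1$--handle.
\item Suppose that $(M,\gamma)$ is taut. Let $T$ be a horizontal surface: an open incompressible surface with $\partial T=\gamma$, homologous to $R_+$, and with $\chi(T)=\chi(R_+)$. Then decomposing along $T$ does not change $SFH$.
\end{enumerate}
\end{theorem}

Now let $M$ be a connected nodal manifold with at least one site. Suppose that a surface $S$ avoids the disks $D_e$ and has $\nu_S\neq-v_0$ along $\partial S$. For $\s=[v]\in\Sc$, let $\ell_S(\s)\in\Z$ be the signed count of the points of $S$ at which $v=-\nu_S$. The function $\ell_S$ is affine, and up to a fixed sign its linear part is intersection with $[S]\in H_2(M,\partial_0M)$. It is unchanged by isotopies of $S$ that preserve the two conditions above.

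\begin{definition}
A surface $S$ is \emph{good} if it is open, avoids the disks $D_e$, and every component of $\partial S$ is transverse to $\gamma$ and meets $\gamma$. The empty surface is good.
\end{definition}

A good surface is a nice decomposing surface in the sense of \cite{Juh10} for every $(M,\gamma_I)$. The proof of \cite[Lemma 3.10]{Juh08} shows that on $\Spinc(M,\gamma_I)$, with a suitable sign convention,
\[
2\ell_S(\s)=\langle c_1(\s,t),[S]\rangle-c(S,t).
\]
Here $t$ is a trivialization along $\partial M$, and $c(S,t)$ is $\chi(S)$ plus terms that depend only on $t$ and on $S$ near its boundary. Since $H_2(M)=0$, good surfaces $S$ and $T$ that agree near their boundaries are homologous, and so
\begin{equation}\label{LevelEq}
\ell_T=\ell_S+\tfrac12\bigl(\chi(S)-\chi(T)\bigr).
\end{equation}
In this notation, \cite[Theorem 1.3]{Juh08} and the adjunction inequality and decomposition formula of \cite[Section 4]{Juh10} read as follows. The surface $S$ need not be connected, and the decomposition need not be taut.

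\begin{theorem}[Juh\'asz]\label{JuhDecomp}
Let $S$ be good and let $I$ be a site. If $SFH(M,\gamma_I,\s)\ne0$, then $\ell_S(\s)\ge0$. The sutured Floer homology of the result of decomposing $(M,\gamma_I)$ along $S$ is
\[
\bigoplus_{\ell_S(\s)=0}SFH(M,\gamma_I,\s).
\]
\end{theorem}

\section{The matroid of a nodal manifold}\label{MatroidSect}

In this section $M$ is any nodal manifold, not necessarily connected.

\subsection{Spanning surfaces}

\begin{definition}
For $J\subset E$, a \emph{$J$--surface} is an open surface $T\subset M$ with $\partial T=\gamma_J$ as oriented curves. Let $\mu(J)$ be the largest Euler characteristic of a $J$--surface, and call $T$ \emph{optimal} if $\chi(T)=\mu(J)$.
\end{definition}

The regions $R_\pm(J)$, pushed into $M$, are $J$--surfaces. The Euler characteristic of any $J$--surface is at most the number of components of $\gamma_J$, so $\mu(J)$ is finite. We will use two facts about a $J$--surface $T$.

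First, if $T$ is optimal then it is incompressible. A compression raises $\chi$ by two. If it cuts off a closed component, that component has positive genus, and discarding it does not lower $\chi$.

Second, $T$ divides $M$ into two regions, one containing $R_+(J)$ and the other containing $R_-(J)$. Since $H_2(M)=0$, the cycle $R_+(J)-T$ bounds an integral $3$--chain, whose multiplicity is $1$ next to $R_+(J)$ and $0$ next to $R_-(J)$. Every component of $T$ reaches $\partial M$, so the multiplicities on its two sides are $0$ and $1$. We write $W(T)$ for the region of multiplicity $1$.

\begin{lemma}\label{TautLemma}
For a site $I$, we have $H(I)\neq0$ if and only if $\mu(I)=\chi_0-k$.
\end{lemma}

\begin{proof}
The second condition says that both $R_+(I)$ and $R_-(I)$ are optimal. Either condition forces each component of $M$ to be balanced, so we may assume that $M$ is connected. By Theorem \ref{JuhBasic}(1), we must show that the second condition is equivalent to tautness.

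Under either condition, $R_\pm(I)$ are incompressible. If a suture bounds a disk in $M$, it then bounds disks in both $R_+(I)$ and $R_-(I)$. In that case $M$ is a ball with one suture, and both conditions hold.

Otherwise no $I$--surface has a disk component, so $-\chi$ equals the Thurston norm on $I$--surfaces. Every $I$--surface is homologous to $R_\pm(I)$. Conversely, take a surface in this homology class, with boundary in an annular neighborhood of $\gamma_I$. Cap off inessential boundary circles, join oppositely oriented ones by annuli, and discard the closed components, which are null-homologous. The result is an $I$--surface of no larger norm. So $R_\pm(I)$ are norm minimizing exactly when they are optimal.
\end{proof}

\subsection{The rank function}

For $J\subset E$, define
\begin{equation}\label{RankDef}
r(J):=\tfrac12\bigl(\chi_0+|J|-\mu(J)\bigr).
\end{equation}
This is an integer, because any two $J$--surfaces have Euler characteristics of the same parity. Comparing $\mu(J)$ with \eqref{ChiEq} gives $r(J)\le|J|$ and $r(J)\le k$. Moreover:
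\begin{itemize}
\item $r(\varnothing)=0$ if and only if $R_+(\varnothing)$ is optimal;
\item $r(E)=k$ if and only if $R_-(E)$ is optimal;
\item by Lemma \ref{TautLemma}, a site $I$ has $H(I)\ne0$ if and only if $r(I)=k$.
\end{itemize}

\begin{proposition}\label{SubmodProp}
For $J,L\subset E$ and $e\in E\setminus J$,
\[
r(J)\le r(J\cup\{e\})\le r(J)+1,\qquad r(J\cap L)+r(J\cup L)\le r(J)+r(L).
\]
\end{proposition}

\begin{proof}
The curves $\gamma_J$ and $\gamma_{J\cup\{e\}}$ differ by an oriented band move in $D_e$. Attach this band to a surface bounded by either curve, and push it into $M$. The result is bounded by the other curve, and its Euler characteristic is smaller by one. Hence $|\mu(J\cup\{e\})-\mu(J)|\le1$, which proves the first statement.

For the second, we must show that
\[
\mu(J\cap L)+\mu(J\cup L)\ge\mu(J)+\mu(L).
\]
Enlarge $R_+(L)$ by a thin collar. Its boundary is then transverse to $\gamma_J$, crossing it at four points near each node in $J\setminus L$ and nowhere else. The subsurfaces $R_+(J)\cap R_+(L)$ and $R_+(J)\cup R_+(L)$ are isotopic to $R_+(J\cap L)$ and $R_+(J\cup L)$.

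Choose transverse optimal surfaces $T_J$ and $T_L$ with these boundaries, having as few circles of intersection as possible. No such circle bounds a disk in either surface. Otherwise, take an innermost disk $\Delta$, say in $T_J$. By incompressibility, $\partial\Delta$ also bounds a disk in $T_L$. Replacing that disk by a push-off of $\Delta$ gives an optimal surface with fewer circles of intersection.

Let $T_\cap$ and $T_\cup$ be the frontiers in $M$ of $W(T_J)\cap W(T_L)$ and $W(T_J)\cup W(T_L)$, with corners smoothed. Their boundaries are isotopic to $\gamma_{J\cap L}$ and $\gamma_{J\cup L}$. Together they are obtained by cutting $T_J$ and $T_L$ along their intersection and regluing, so
\[
\chi(T_\cap)+\chi(T_\cup)=\chi(T_J)+\chi(T_L).
\]
A closed component of $T_\cap$ or $T_\cup$ is made of pieces of $T_J$ and $T_L$ glued along at least one circle. If it were a sphere, one of the pieces would be a disk, which we have excluded. Discarding the closed components therefore does not lower the Euler characteristic, and the inequality follows.
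\end{proof}

\begin{theorem}[cf.\ Theorem \ref{IntroMatroid}]\label{MatroidThm}
Some $H(I)$ is nonzero if and only if both $R_+(\varnothing)$ and $R_-(E)$ are optimal. In that case $r$ is the rank function of a matroid on $E$, whose bases are the sites $I$ with $H(I)\ne0$.
\end{theorem}

\begin{proof}
If $H(I)\ne0$, then $r(I)=k=|I|$. Proposition \ref{SubmodProp} gives $r(\varnothing)\ge0$ and $r(E)\ge k$, and both must be equalities.

Conversely, suppose that $r(\varnothing)=0$ and $r(E)=k$. By Proposition \ref{SubmodProp}, $r$ satisfies the rank axioms of a matroid \cite[Section 1.3]{Oxl}. Its bases are the sets $I$ with $|I|=r(I)=k$, and there is at least one.
\end{proof}

\begin{remark}
The hypothesis holds for bordered manifolds, where both surfaces are disks. It also holds for tangles. There $R_-(E)$ is a union of two disks, and $R_+(\varnothing)$ is a union of annuli whose boundary circles are homologically nontrivial in $M$.
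\end{remark}

\subsection{A tensor product formula}

\begin{proposition}\label{FactorProp}
Suppose that some $H(I)$ is nonzero, and let $F\subset E$. There are vector spaces $V_1(B)$ and $V_2(C)$, for $B\subset F$ and $C\subset E\setminus F$, such that
\[
H(I)\cong V_1(I\cap F)\otimes V_2(I\setminus F)
\]
for every basis $I$ with $|I\cap F|=r(F)$.
\end{proposition}

\begin{proof}
Let $T$ be an optimal $F$--surface. It cuts $M$ into $W=W(T)$ and the complementary region $W'$. These are sutured manifolds, with boundaries $R_+(F)\cup T$ and $T\cup R_-(F)$.

For each $e\in E$, let $b_e\subset D_e$ be the band that switches the resolution at $e$ in $\gamma_F$. Its ends lie on $\partial T$. It lies in $R_+(F)\subset\partial W$ if $e\in F$, and in $R_-(F)\subset\partial W'$ otherwise. Let $W_B$ be $W$ with its sutures changed by the band moves $b_e$ for $e\in F\setminus B$. Let $W'_C$ be $W'$ with its sutures changed by the band moves $b_e$ for $e\in C$. Put
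\[
V_1(B)=SFH(W_B),\qquad V_2(C)=SFH(W'_C),
\]
taking these to be zero in the unbalanced cases.

Given $I$ as in the statement, attach to $T$ the bands $b_e$ for all $e$ in the symmetric difference of $I$ and $F$, and push them into $M$. This gives an $I$--surface $T_I$. By \eqref{RankDef},
\[
\chi(T_I)=\mu(F)-\bigl(|F|-r(F)\bigr)-\bigl(k-r(F)\bigr)=\chi_0-k.
\]
So $T_I$ is optimal, and it is a horizontal surface in the taut sutured manifold $(M,\gamma_I)$.

Consider the two sides of $T_I$. For $e\in F\setminus I$, pushing in $b_e$ performs the band move on $W$ and transfers a thin layer $b_e\times[0,1]$ to $W'$, where it is a product $1$--handle. For $e\in I\setminus F$, the same holds with $W$ and $W'$ exchanged. Decomposing along $T_I$ therefore gives $W_{I\cap F}\sqcup W'_{I\setminus F}$ with product $1$--handles attached. Now apply Theorem \ref{JuhBasic}(2) and (3).
\end{proof}

\section{Extremal gradings}\label{ExtremalSect}

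From now on, $M$ is a connected nodal manifold with some $H(I)\neq0$.

\subsection{Decomposing a nodal manifold}

Let $S$ be a good surface. Let $M_S$ be the complement of an open neighborhood of $S$. Let $S^+$ and $S^-$ be the copies of $S$ in $\partial M_S$ along which $\nu_S$ points out of and into $M_S$ respectively. Put
\[
R^S_\pm=(R_\pm\cap M_S)\cup S^\pm.
\]

\begin{lemma}
$M_S$ is a nodal manifold with the same nodes and the same $k$ as $M$. Its resolution at a site $I$ is the decomposition of $(M,\gamma_I)$ along $S$.
\end{lemma}

\begin{proof}
A sphere in the interior of $M_S$ bounds a ball in $M$. This ball misses $S$, because every component of $S$ reaches $\partial M$. So $M_S$ is irreducible. Since $H_3(M,M_S)\cong H_2(S)=0$, the group $H_2(M_S)$ injects into $H_2(M)=0$.

The boundary of each component of $S^\pm$ contains an arc in $R_\mp$, and this arc lies on a suture of $M_S$. So every boundary component of $M_S$ meets the sutures. Finally, $\chi(R_\pm^S(J))=\chi(R_\pm(J))+\chi(S)$, so $k$ is unchanged. The last statement holds because $S$ avoids the disks $D_e$.
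\end{proof}

The next lemma turns a failure of optimality in $M_S$ into an improvement of $S$.

\begin{lemma}\label{ImproveLemma}
Let $R$ be $R^S_+(\varnothing)$ or $R^S_-(E)$, and let $T\subset M_S$ be an open surface with $\partial T=\partial R$. Then there is a good surface $S'\subset M$ with
\[
\ell_{S'}=\ell_S+\tfrac12\bigl(\chi(R)-\chi(T)\bigr).
\]
\end{lemma}

\begin{proof}
We treat $R=R^S_+(\varnothing)$; the other case is symmetric. We may assume that $\partial S$ crosses $\gamma$ orthogonally. The sutures of $M_S$ lie on $\partial M$, so $T$ is properly embedded in $M$.

In each disk $D_e$, the region $R$ consists of two disjoint corners. Shrink $R$ by an isotopy so that it avoids these disks, and move $\partial T$ along with it. Round the corners of $R$, push its interior slightly into $M$, and turn it along its boundary so that it meets $\partial M$ orthogonally. Call the resulting surface $R'$. It consists of a parallel copy of $S$ together with pieces parallel to $R_+$. We may arrange that $T$ agrees with $R'$ near the boundary.

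Represent $\s\in\Sc$ by a field $v$ that is the constant extension of $v_0$ on a collar of $\partial_0M$. On the pieces parallel to $R_+$, the normal of $R'$ is the outward normal of $\partial M$. Along the rounded edges it turns either toward $\nu_S$ or toward a tangent direction of $\partial M$ pointing into $R$. At $\gamma$ this tangent direction is $v_0$. Thus, outside the interior of the copy of $S$, the normal makes an angle of at most $\pi/2$ with $v$. All points of $R'$ where $v=-\nu_{R'}$ therefore lie on the copy of $S$, and $\ell_{R'}=\ell_S$.

Since $S$ is good, every component of $\partial R'$ contains an arc of $\gamma$. By a $C^1$--small isotopy we can make $\partial R'$ transverse to $\gamma$, with at least one crossing near each such arc. This preserves the condition $\nu_{R'}\neq-v_0$, so it does not change $\ell_{R'}$. Apply the same isotopy to $T$, and call the result $S'$. Now $R'$ and $S'$ are good and agree near the boundary, so \eqref{LevelEq} gives the formula.
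\end{proof}

\subsection{One surface for all sites}

Write $H_S(I)$ for the Floer groups of the nodal manifold $M_S$.

\begin{proposition}\label{ExtremalProp}
For every degree $A$ there is a good surface $S$ such that, for all sites $I$,
\[
H_S(I)\cong\begin{cases}\Htop(I)&\text{if } m(I)=\max_J m(J),\\ 0&\text{otherwise.}\end{cases}
\]
\end{proposition}

\begin{proof}
After multiplying $A$ by a positive integer, we may assume that its linear part lies in
\[
\operatorname{Hom}(H_1(M,E),\Z)\cong H_2(M,\partial_0M).
\]
Every class in this group has a good representative. To find one, take an embedded representative that avoids the disks $D_e$, and discard its closed components. Then use finger moves in the connected surface $\partial_0M$ to make each boundary circle cross $\gamma$. Hence there are good surfaces $S$ for which $\ell_S+A$ is constant.

Fix $\s_0$ in the support of some $H(I)$. Among these surfaces, choose $S$ to minimize the integer $\ell_S(\s_0)$. This is possible because $\ell_S(\s_0)\geq0$ by Theorem \ref{JuhDecomp}.

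By Lemma \ref{ImproveLemma} and minimality, both $R^S_+(\varnothing)$ and $R^S_-(E)$ are optimal in $M_S$. By Theorem \ref{MatroidThm}, some $H_S(I)$ is nonzero.

Theorem \ref{JuhDecomp} now shows that $\ell_S$ is nonnegative on the union of the supports of all the groups $H(I)$, and that it vanishes somewhere on this union. Since $\ell_S+A$ is constant, it vanishes exactly where $A$ takes its maximum $\max_Jm(J)$. The formula in Theorem \ref{JuhDecomp} completes the proof.
\end{proof}

\begin{corollary}\label{InitialCor}
Let $A$ be a degree and let $p\in\Q^E$. The sites that maximize $m(I)+p(I)$ are the bases of a matroid, with rank function $r_p$ say. For every $F\subset E$, there are vector spaces $V_1(B)$ and $V_2(C)$ such that
\[
\Htop(I)\cong V_1(I\cap F)\otimes V_2(I\setminus F)
\]
for all bases $I$ of this matroid with $|I\cap F|=r_p(F)$.
\end{corollary}

\begin{proof}
Modify $A$ by $p$ as after Definition \ref{DegreeDef}, and let $S$ be given by Proposition \ref{ExtremalProp}. Apply Theorem \ref{MatroidThm} and Proposition \ref{FactorProp} to $M_S$.
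\end{proof}

\section{The Pl\"ucker relations}\label{PluckerSect}

\subsection{The exchange property}\label{ExchangeSect}

We use the following characterization \cite[Section 5.2]{Mur}. A real-valued function $m$ on the bases of a matroid is a valuated matroid if and only if, for every $p\in\mathbb R^E$, the maximizers of $m+p$ are the bases of a matroid.

\begin{proof}[Proof of Theorem \ref{IntroExchange}]
By Theorem \ref{MatroidThm}, the sites where $m$ is finite are the bases of a matroid. Since $m$ takes rational values on them, every set of maximizers of $m+p$ already occurs for a rational $p$. By Corollary \ref{InitialCor}, each such set is the set of bases of a matroid.
\end{proof}

For a tangle in a strip, let $F$ be the set of regions along the bottom edge. Then $|I\cap F|$ records the weight space to which the site $I$ contributes.

\begin{corollary}\label{ConcaveCor}
For $F\subset E$, put $d_j=\max\{m(I):|I\cap F|=j\}$. The integers $j$ for which $d_j$ is finite form an interval, and $d_j$ is concave on this interval.
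\end{corollary}

\begin{proof}
It suffices to show that $d_i+d_j\le d_{i-1}+d_{j+1}$ when $i\geq j+2$ and $d_i,d_j$ are finite. Choose $I$ and $J$ attaining $d_i$ and $d_j$, with $|I\setminus J|$ as small as possible. Pick $e\in(I\setminus J)\cap F$, and let $f$ be given by Theorem \ref{IntroExchange}. If $f\in F$, then $I-e+f$ also attains $d_i$ and is closer to $J$, a contradiction. So $f\notin F$, and the exchange inequality is the required one.
\end{proof}

\subsection{The Wick formula}\label{WickSect}

\begin{proof}[Proof of Theorem \ref{IntroWick}]
Theorem \ref{IntroExchange} gives an index $j$ with
\[
m(J)-m(I)\le w_{1j}+m(J-f_j+e_1)-m(I).
\]
The inequality \eqref{WickIneq} follows by induction on $d$.

Now suppose that the maximum is finite and uniquely attained. Relabel the $f_j$ so that it is attained by the identity. Form a directed graph on $\{1,\dots,d\}$, with an edge $i\to j$ of weight $w_{ij}-w_{jj}$ whenever $i\ne j$ and $w_{ij}$ is finite. By uniqueness, every directed cycle has negative weight, and this remains true after adding a small rational $\varepsilon>0$ to every weight. Let $q_i$ be the largest modified weight of a path starting at $i$, allowing the trivial path. Then
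\[
w_{ij}-w_{jj}+q_j-q_i<0\qquad(i\ne j).
\]
Put $p(e_i)=q_i$ and $p(f_j)=q_j-w_{jj}$. Let $p$ be very large on $I\cap J$ and very negative outside $I\cup J$. Then $m+p$ has the same value at $I$ and at each $I-e_i+f_i$. It is strictly smaller at every other site of the form $I-e+f$.

We claim that $I$ maximizes $m+p$. This function also satisfies the exchange inequality. Apply that inequality to $I$ and a maximizer $I'\ne I$. Since no exchange increases the value at $I$, we obtain a maximizer closer to $I$. Repeating this proves the claim.

Consider the matroid of Corollary \ref{InitialCor}. With respect to its basis $I$, the fundamental circuit of $f_i$ is $\{e_i,f_i\}$, and each element outside $I\cup J$ is a loop. Its bases are therefore exactly the sets consisting of $I\cap J$ and one element from each pair $\{e_i,f_i\}$. In particular $J$ is a basis, so
\[
m(J)-m(I)=p(I)-p(J)=\sum_iw_{ii}.
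\]

Apply Corollary \ref{InitialCor} with $F=\{e_i,f_i\}$. This set has rank one and meets every basis in one element. It follows that the ratio
\[
\rho_i=\frac{\dim\Htop(B-e_i+f_i)}{\dim\Htop(B)}
\]
is the same for all bases $B$ containing $e_i$. Passing from $I$ to $J$ one pair at a time gives
\[
\dim\Htop(J)=\rho_1\cdots\rho_d\,\dim\Htop(I).
\]
Computing each $\rho_i$ at $B=I$ gives the stated isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{IntroThreeTerm}]
Theorem \ref{IntroExchange} shows that each of the three numbers is at most the larger of the other two. If the third is smaller than the maximum, apply Theorem \ref{IntroWick} with $I=Kab$ and $J=Kcd$. For the last statement, take the degree $A=0$, so that $\Htop=H$.
\end{proof}

\subsection{There is no exact triangle}\label{FailureSect}

Let $\Sigma$ be a disk with four holes in a horizontal row. For $i=1,2,3$, let $a_i$ be the straight arc from hole $i$ to hole $i+1$, and let $u_i$ be the vertical chord of the disk that crosses $a_i$ once. Let $h\colon\Sigma\to\Sigma$ represent a braid. Its exterior is $\Sigma\times[0,1]$. The nodes of Example \ref{TangleEx} include three top nodes $1,2,3$ on the arcs $a_i\times\{1\}$, and three bottom nodes $1',2',3'$ on the arcs $h(a_j)\times\{0\}$. Put $I_0=\{1',2',3'\}$ and $I_1=\{1,2,3\}$. Write $\iota$ for the geometric intersection number.

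\begin{lemma}\label{BraidLemma}
We have $\dim H(I_0)=1$, and
\[
\dim H(I_0-j'+i)=\iota(a_i,h(u_j)),\qquad \dim H(I_1-i+j')=\iota(u_i,h(a_j)).
\]
\end{lemma}

\begin{proof}
The region $R_+(I_0)$ is the union of the tubes and the three bottom bands. It is isotopic in $\partial M$ to $\Sigma\times\{0\}$, so $(M,\gamma_{I_0})$ is a product and $\dim H(I_0)=1$.

Under this isotopy, the cocore of the band $j'$ becomes $h(u_j)\times\{0\}$. The site $I_0-j'+i$ is thus obtained from the product by one band move along $h(u_j)$ in the bottom face and one along $a_i$ in the top face. To get a Heegaard diagram, attach a band to $\Sigma$ at the ends of each of these two arcs, and close each arc through its band. This diagram has one $\alpha$--circle and one $\beta$--circle. The arcs end on different boundary components of $\Sigma$. In minimal position they form no bigons, even in the universal cover, so the differential vanishes. This proves the first formula, and the second is symmetric.
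\end{proof}

\begin{proof}[Proof of Theorem \ref{IntroFailure}]
Let $h=\sigma_1^q\tau$, where $\tau=(\sigma_1\sigma_2)^3$ is the Dehn twist about a round curve enclosing the first three holes. Then $\tau$ commutes with $\sigma_1$ and fixes $a_2$, while $\sigma_1$ fixes $a_3$.

The arc $h^{-1}(a_2)=\sigma_1^{-q}(a_2)$ leaves hole $3$ and spirals into the disk around holes $1$ and $2$. In minimal position it meets $u_2$ once and $u_1$ exactly $q$ times. Each of the arcs $h^{\pm1}(a_3)=\tau^{\pm1}(a_3)$ leaves hole $4$, passes along one side of the row, turns around hole $1$, and returns along the other side to hole $3$. It meets each of $u_1$ and $u_2$ twice.

Take $K=\{3'\}$ and the four elements $1',2',2,3$. By Lemma \ref{BraidLemma}, the three products of dimensions are
\begin{align*}
\dim H(\{3',1',2'\})\cdot\dim H(\{3',2,3\})&=1\cdot\iota(u_1,h(a_3))=2,\\
\dim H(\{3',2',2\})\cdot\dim H(\{3',1',3\})&=\iota(a_2,h(u_1))\cdot\iota(a_3,h(u_2))=2q,\\
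\dim H(\{3',1',2\})\cdot\dim H(\{3',2',3\})&=\iota(a_2,h(u_2))\cdot\iota(a_3,h(u_1))=2.\qedhere
\end{align*}
\end{proof}

In an exact triangle of finite-dimensional vector spaces, each dimension is at most the sum of the other two. For $q\ge3$, the spaces \eqref{ThreeSpaces} therefore fit into no exact triangle. With the degree $A=0$, the same example shows that the uniqueness hypothesis in Theorem \ref{IntroWick} cannot be dropped.

\end{document}
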